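\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ot}{\otimes}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Spinc}{\mathrm{Spin}^c}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\bbe}{\boldsymbol{\beta}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Twisted Kuperberg invariants via flow lines}
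\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L\'opez Neumann showed that the Kuperberg invariant of a balanced sutured 3-manifold attached to a semidirect product $\kk[\Aut(H)]\ltimes H$ is given by Fox calculus, and that it is a refined twisted Reidemeister torsion when $H$ is an exterior algebra. We give a short proof of both theorems, topological invariance included. We twist each crossing of an ordinary Heegaard diagram by the holonomy along its gradient flow line, and we normalize by the holonomy along an Euler chain. Invariance then reduces to Kuperberg's untwisted identities, and Fox calculus comes from one particular choice of paths to the basepoint. The proof needs no relative integrals and no extended Heegaard moves.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A Heegaard diagram gives rise to invariants of two kinds. The determinant of its twisted intersection matrix is a Reidemeister torsion. Contracting the structure tensors of an involutory Hopf algebra along its curves gives the quantum invariant of Kuperberg \cite{Kup1}. L\'opez Neumann \cite{LN2} found a common generalization of the two for sutured manifolds. The purpose of this paper is to give a simpler proof of his results.

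\subsection*{Background}
Let $H$ be a finite dimensional involutory Hopf superalgebra over a field $\kk$, with a two-sided cointegral and a two-sided integral. Let $(M,\gamma)$ be a connected balanced sutured 3-manifold. Fix a homomorphism $\rho:\pi_1(M)\to\Aut(H)$, a $\Spinc$ structure $\fs$ and an orientation $\omega$ of $H_*(M,R_-(\gamma);\R)$. Two scalars are attached to these data in \cite{LN2}. The first, $\wt I^\rho_{\kk[\Aut(H)]\ltimes H}$, comes from applying the construction of \cite{LN1} to a semidirect product. The second, $I^\rho_H$, is written in terms of $H$ and Fox calculus. We recall both in Subsection \ref{subs:formulas}. The main theorem of \cite{LN2} says that they are one and the same topological invariant.

Comparing the two formulas is a brief computation, and most of the work lies in invariance. In \cite{LN2} this is obtained by checking that the semidirect product satisfies the axioms for relative integrals and then quoting the main theorem of \cite{LN1}. That theorem rests on a Reidemeister--Singer theorem for diagrams extended by arcs, on a rule for placing basepoints, and on a reduction to connected $R_-(\gamma)$. It is stated for abelian $\rho$, so \cite{LN2} adds an appendix for general $\rho$. A further handleslide argument is needed for the polynomial version when $R_-(\gamma)$ is disconnected.

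\subsection*{Main results}
We replace all of these steps by one observation. A crossing of a Heegaard diagram is a gradient flow line between two critical points, and a $\Spinc$ structure is a 1-chain joining the critical points. Once the critical points are connected to the basepoint, $\rho$ has a holonomy along each of these. In Definition \ref{def:J} we use these holonomies to twist Kuperberg's formula, and we call the result $J^\rho_H$. A Heegaard move changes the gradient only inside a ball, where there is no holonomy, so the twisting plays no role in the proof of invariance.

\begin{Theorem}\label{thm:1}
For $H,M,\gamma,\rho,\fs,\omega$ as above, $J_H^\rho(M,\gamma,\fs,\omega)$ is a topological invariant, which depends on $\rho$ only up to conjugation, and
$$\wt I^{\rho}_{\kk[\Aut(H)]\ltimes H}(M,\gamma,\fs,\omega)=I_H^\rho(M,\gamma,\fs,\omega)=J_H^\rho(M,\gamma,\fs,\omega).$$
In particular, the first two scalars are independent of all choices made in defining them.
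\end{Theorem}

This contains \cite[Theorem 1]{LN2}. The proof works over any commutative ring, so it also covers the twisted Kuperberg polynomials (Remark \ref{rem:poly}). We then recover \cite[Theorem 2]{LN2}. Below, $\tau_0$ is the refined torsion of $(M,R_-(\gamma))$, recalled in Subsection \ref{subs:torsion}, $h:\pi_1(M)\to H_1(M)$ is the Hurewicz map, and $\sigma$ is the linear map of a group ring that inverts the group elements.

\begin{Theorem}\label{thm:2}
Let $V=\kk^n$ and $\rho:\pi_1(M)\to GL(V)$, with inverse transpose $\rho^{-T}$. Then
\begin{align*}
I^\rho_{\Lambda(V)}(M,\gamma,\fs,\omega)&=\tau_0^{\rho^{-T}}(M,\gamma,\fs,\omega)\in\kk,\\
I^{\rho\ot h}_{\Lambda(V)}(M,\gamma,\fs,\omega)&=\sigma\bigl(\tau_0^{\rho^{-T}\ot h}(M,\gamma,\fs,\omega)\bigr)\in\kk[H_1(M)].
\end{align*}
\end{Theorem}

From \cite{LN1,LN2} we assume only definitions. Apart from textbook Morse theory and obstruction theory, the one outside input is the ordinary Reidemeister--Singer theorem for sutured manifolds, in the form of Theorem \ref{thm:RS}.

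\subsection*{Earlier work}
The contraction of tensors, and the identities that make it invariant under Heegaard moves, are Kuperberg's \cite{Kup1}. Virelizier \cite{Vir} twisted it by flat bundles, and S\"ozer and Virelizier \cite{SV} by flat 2-bundles, using labelled diagrams up to gauge equivalence. Both papers treat closed manifolds, in a setting where no $\Spinc$ structure is needed. For knots, \cite{LN3} describes $I^\rho_H$ by means of twisted Drinfeld doubles. Holonomy along flow lines is the usual way to put local coefficients in a Morse complex. Euler chains are due to Turaev \cite{Tur}; see \cite[Appendix B]{Hut} for their Morse-theoretic form and \cite{FJR} for sutured manifolds. The two closing computations of Section \ref{sec:fox}, in the semidirect product and in the exterior algebra, are those of \cite{LN2}. Our contribution is the definition of $J^\rho_H$, the direct proof of its invariance, and its identification with the Fox calculus formula.

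\subsection*{Structure of the paper}
Sections \ref{sec:hopf} and \ref{sec:sutured} contain one lemma each, on Hopf superalgebras and on Heegaard moves. In Section \ref{sec:invariant} we define $J^\rho_H$ and prove its invariance. Theorems \ref{thm:1} and \ref{thm:2} are deduced in Section \ref{sec:fox}.

\section{Hopf superalgebras}\label{sec:hopf}

\subsection{Notation}
From now on $\kk$ is any commutative ring, and $(H,m,1,\Delta,\epsilon,S)$ is a Hopf superalgebra over $\kk$ with a finite homogeneous basis and with $S^2=\id$. Permutations of tensor factors carry the Koszul sign. We write $\Delta(y)=y_{(1)}\ot y_{(2)}$. We denote by $\Delta^{(k)}$ and $m^{(k)}$ the iterated coproduct with $k$ outputs and the iterated product with $k$ inputs; for $k=0$ they are the counit and the unit. Since $S=S^{-1}$, the map $S$ is also the antipode of $H^{op}$ and of $H^{cop}$.

\subsection{Integrals and cointegrals}
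We assume given homogeneous elements $c\in H$ and $\mu\in H^*$ such that, for all $y\in H$,
$$yc=cy=\epsilon(y)c,\qquad \mu(y_{(1)})y_{(2)}=y_{(1)}\mu(y_{(2)})=\mu(y)1,\qquad \mu(c)=1.$$
Over a field, homogeneity follows from the uniqueness of integrals. The next lemma is standard (cf.\ \cite{Kup2,Rad}). We prove it in order to fix the signs.

\begin{lemma}\label{lem:hopf}
\begin{enumerate}
\item $\mu\circ m=\mu\circ m^{op}$ and $\Delta(c)=\Delta^{op}(c)$.
\item $S(c)=(-1)^{|c|}c$ and $\mu\circ S=(-1)^{|c|}\mu$.
\item There is a homomorphism $r_H:\Aut(H)\to\kk^\times$ such that $\phi(c)=r_H(\phi)c$ and $\mu\circ\phi=r_H(\phi)\mu$ for all $\phi\in\Aut(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the superalgebra $H\ot H$ we have $1\ot y=(S(y_{(1)})\ot1)\Delta(y_{(2)})$. Hence $(1\ot y)\Delta(c)=(S(y)\ot 1)\Delta(c)$. Apply $\id\ot\mu$, with $y$ homogeneous. On the left only the terms with $|c_{(1)}|=|y|$ survive, so
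\begin{equation}\label{eq:S}
\mu(yc_{(2)})\,c_{(1)}=(-1)^{|y|}S(y).
\end{equation}
Thus the matrices of the form $\mu\circ m$ and of the tensor $\Delta(c)$ have an invertible product, which depends only on $S$. So each of them determines the other. As \eqref{eq:S} also holds in $H^{op}$ and in $H^{cop}$, we get (1). For (2), put $y=c$ in \eqref{eq:S}, respectively apply $\mu$ to it. For (3), put $y=\phi(c)$, respectively apply $\mu\circ\phi$, and use (2) and $S\phi=\phi S$. Both give the factor $r_H(\phi)=\mu(\phi(c))$.
\end{proof}

\section{Sutured manifolds and gradient flows}\label{sec:sutured}

Let $(M,\gamma)$ be a connected balanced sutured manifold \cite{Juh}. Write $R_\pm=R_\pm(\gamma)$, and let $\pi=\pi_1(M,p)$ for a point $p$ on the sutures $s(\gamma)$. Paths are composed from left to right. All vector fields below agree on $\partial M$ with a fixed one, which points inwards along $R_-$, points outwards along $R_+$, and runs across the annuli $\gamma$ from $R_-$ to $R_+$. The choice is immaterial, since such boundary fields form a contractible space.

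\subsection{Heegaard diagrams}
By a \emph{gradient} we mean a Morse--Smale gradient-like vector field $v$ on $M$ whose zeros are points $a_1,\dots,a_d$ of index one and $b_1,\dots,b_d$ of index two. A surface $\Sigma$ transverse to $v$, with $\partial\Sigma=s(\gamma)$, separates the $a_i$ from the $b_j$. The ascending disk of $a_i$ meets $\Sigma$ in a curve $\alpha_i$, and the descending disk of $b_j$ meets it in a curve $\beta_j$. This is the Heegaard diagram $\HH=(\Sigma,\bal,\bbe)$ induced by $v$.

\begin{theorem}\label{thm:RS}
\begin{enumerate}
\item Every Heegaard diagram of $(M,\gamma)$ with $\bal$ transverse to $\bbe$ is induced by a gradient, and the gradients inducing it form a connected space \cite[Propositions 6.17 and 6.18]{JTZ}.
\item Any two Heegaard diagrams of $(M,\gamma)$ are related by isotopies in $M$, isotopies of $\bal$ or $\bbe$ in $\Sigma$, handleslides, stabilizations and destabilizations \cite[Proposition 2.15]{Juh}, \cite[Proposition 2.36]{JTZ}.
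\end{enumerate}
\end{theorem}

Through each crossing $x\in\alpha_i\cap\beta_j$ passes a flow line $\ell_x$, which we orient downwards, from $b_j$ to $a_i$. Choose a path $t_z$ from $p$ to each zero $z$ of $v$, called its \emph{tail}. The \emph{label} of $x$ is
$$g_x=[\,t_{b_j}\,\ell_x\,t_{a_i}^{-1}\,]\in\pi.$$
Once the curves are oriented, $m_x=(-1)^{\epsilon_x}$, with $\epsilon_x\in\{0,1\}$, denotes the sign of $x$ in $\alpha_i\cdot\beta_j$. The labels do not depend on these orientations.

\subsection{$\Spinc$ structures}
A $\Spinc$ structure $\fs$ is represented by a nowhere zero vector field $w$. The difference $\fs'-\fs\in H^2(M,\partial M)$ is the primary obstruction to joining two representatives by nowhere zero fields. It is Poincar\'e dual to the zero set of a generic homotopy of vector fields between them, projected to $M$.

Likewise, the zero set of a generic homotopy from $v$ to $w$ projects to a 1-chain $\xi$, the \emph{Euler chain}. The zeros $a_i$ and $b_j$ have opposite signs, so we can orient $\xi$ by the rule $\partial\xi=\sum a_i-\sum b_j$. Set
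$$e(\fs)=\Bigl[\,\xi+\sum_j t_{b_j}-\sum_i t_{a_i}\Bigr]\in H_1(M).$$
Two homotopies from $v$ to $w$ are homotopic, so they give the same class. Concatenating homotopies gives $e(\fs')-e(\fs)=PD[\fs'-\fs]$, and in particular $e(\fs)$ does not depend on $w$.

A \emph{multipoint} $\x$ consists of crossings $x_j\in\beta_j$, $j=1,\dots,d$, lying on distinct $\alpha$ curves. The structure $s(\x)$ is represented by a field that equals $v$ outside disjoint balls around the $\ell_{x_j}$ \cite[Section 4]{Juh}. A homotopy supported in these balls has $\xi$ homologous to $\sum\ell_{x_j}$. Therefore
\begin{equation}\label{eq:e}
e(\fs)=\sum_j h(g_{x_j})+PD[\fs-s(\x)].
\end{equation}
The sign of $PD$ here is that of \cite[Subsection 3.4]{LN2}: by \eqref{eq:e}, the class $PD[s(\y)-s(\x)]$ is represented by going from $\x$ to $\y$ along $\bbe$ and returning along $\bal$.

\subsection{Homology orientations}
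Ordering and orienting the curves gives bases of the handle complex $\partial:C_2\to C_1$ of $(M,R_-)$ over $\R$, in which $\partial$ is the intersection matrix. These bases determine an orientation $o(\HH)$ of $H_*(M,R_-;\R)$, cf.\ \cite[Definition 2.6]{FJR}. Namely, let $h_1,h_2$ be cycles representing bases of $H_1,H_2$, and complete $h_2$ to a basis $(h_2,u)$ of $C_2$. Then $(h_1,h_2)$ is positive if the bases $(h_2,u)$ of $C_2$ and $(h_1,\partial u)$ of $C_1$ have the same sign. Given $\omega$, define $\delta=\pm1$ by $o(\HH)=\delta\omega$. Reversing a curve, or transposing two curves of the same family, changes $\delta$ to $-\delta$.

\subsection{Heegaard moves}

\begin{lemma}\label{lem:moves}
Any two gradients are related by deformations through gradients and by the following moves and their inverses. For suitable tails, orders and orientations, none of these operations changes $e(\fs)$, $\delta$, or the signs and labels of the old crossings.
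\begin{enumerate}
\item \emph{Finger move.} Two crossings appear, consecutive on an $\alpha$ curve and on a $\beta$ curve. They have opposite signs and equal labels.
\item \emph{Stabilization.} Curves $\alpha_{d+1},\beta_{d+1}$ appear. They carry a single crossing, which is positive and has label $1$.
\item \emph{Handleslide.} The curve $\alpha_1$ is replaced by its oriented band sum with a parallel copy of $\alpha_2$, along a band missing the other curves. Each crossing $x$ on $\alpha_2$ acquires a neighbor $x'$ on the copy, with the same sign and label. There is also the same move with $\alpha$ and $\beta$ exchanged.
\end{enumerate}
\end{lemma}

\begin{proof}
A generic isotopy of the curves consists of ambient isotopies, finger moves and their inverses. The band of a handleslide can be made to miss $\bbe$ by first pushing $\alpha_1$ along it. So by Theorem \ref{thm:RS} it suffices to realize each of (1)--(3) by a change of gradient. During a deformation we let the tails follow the zeros, and then all the data stay constant.

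Each move is realized by changing $v$ in a ball $B$ that misses the old zeros and the old lines $\ell_x$. Recall that an isotopy of a level surface, supported in a disk $E$, is realized by changing $v$ in a collar $E\times[0,1]$ \cite[Lemma 4.7]{Mil}.

For (1), apply this in $\Sigma$. The two new flow lines are homotopic across the bigon, so they have equal labels.

For (2), create in a small ball a pair of zeros joined by one flow line $\ell$ \cite[Lemma 8.2]{Mil}, and take $t_{a_{d+1}}=t_{b_{d+1}}\ell$.

For (3), make $a_1$ the lowest critical point of the Morse function, without changing $v$ \cite[Theorem 4.1]{Mil}. In a level just above $a_1$, push $\alpha_1$ along the band and across the descending arc of $a_2$. This isotopy is supported in a disk. The new flow line $\ell_{x'}$ follows $\ell_x$ down to a neighborhood of $a_2$, and then follows the path $\eta$ from $a_2$ to $a_1$ given by the band. Taking $t_{a_1}=t_{a_2}\eta$ gives $g_{x'}=g_x$. For $\beta$ curves, turn the Morse function upside down.

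In all cases the new gradient is homotopic to $v$ by a homotopy supported in $B$. So $\xi$ changes by a cycle in $B$, plus $\ell$ in case (2), where the new tails cancel $\ell$. Hence $e(\fs)$ is unchanged. Finally, the handle complex is unchanged in (1), gains a summand $\id:\R\to\R$ in (2), and undergoes an elementary change of basis in (3). Hence $\delta$ is unchanged.
\end{proof}

\section{Twisted Kuperberg invariants}\label{sec:invariant}

\subsection{Definition of $J^\rho_H$}
Let $\rho:\pi\to\Aut(H)$ be a homomorphism. Choose a gradient and tails. Order and orient the curves, and choose a starting point on each. The crossings are then listed in two ways: along $\alpha_1,\dots,\alpha_d$ and along $\beta_1,\dots,\beta_d$. Let $P$ be the permutation of tensor factors from the first list to the second. If $\alpha_i$ has $k_i$ crossings and $\beta_j$ has $n_j$, put
\begin{equation}\label{eq:K}
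K=\Bigl(\bigotimes_j m^{(n_j)}\Bigr)\circ P\circ\Bigl(\bigotimes_x\rho(g_x)S^{\epsilon_x}\Bigr)\circ\Bigl(\bigotimes_i\Delta^{(k_i)}\Bigr):H^{\ot d}\to H^{\ot d}.
\end{equation}
We call the outputs of the coproducts \emph{legs}; each crossing receives one. Let $Z=\mu^{\ot d}(K(c^{\ot d}))$, where $\mu^{\ot d}(y_1\ot\dots\ot y_d)=\prod\mu(y_j)$. Note that $r_H\rho:\pi\to\kk^\times$ factors through $H_1(M)$.

\begin{definition}\label{def:J}
We set $J^\rho_H(M,\gamma,\fs,\omega)=\delta^{|c|}\cdot r_H\rho(e(\fs))^{-1}\cdot Z$.
\end{definition}

\subsection{Invariance}

\begin{proposition}\label{prop:inv}
The scalar $J_H^\rho(M,\gamma,\fs,\omega)$ is independent of all the above choices, and is unchanged when $\rho$ is conjugated.
\end{proposition}

\begin{proof}
\emph{Tails.} Replace $t_{b_j}$ by $g\,t_{b_j}$ with $g\in\pi$. The labels on $\beta_j$ are multiplied by $g$ on the left, so $\rho(g)$ is applied to the $j$-th output of $K$. By Lemma \ref{lem:hopf}(3), $Z$ is multiplied by $r_H\rho(g)$. So is $r_H\rho(e(\fs))$, because $e(\fs)$ gains $h(g)$. In the same way, replacing $t_{a_i}$ by $g\,t_{a_i}$ applies $\rho(g)^{-1}$ to the $i$-th input and divides both scalars by $r_H\rho(g)$. Conjugating $\rho$ by $\phi$ conjugates $K$ by $\phi^{\ot d}$, which does not change $Z$.

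\emph{Starting points, orders and orientations.} By Lemma \ref{lem:hopf}(1), the tensors $\Delta^{(k)}(c)$ and $\mu\circ m^{(k)}$ are cyclically symmetric, so starting points do not matter. Reversing a curve reverses the order of its crossings and changes their signs. As $S$ is an involutive antiautomorphism commuting with $\Aut(H)$, this replaces one $c$ by $S(c)$ or one $\mu$ by $\mu\circ S$. Transposing two curves transposes two copies of $c$ or of $\mu$. In each case both $Z$ and $\delta^{|c|}$ are multiplied by $(-1)^{|c|}$.

It remains to check that the three moves of Lemma \ref{lem:moves} preserve $Z$.

\emph{Finger move.} The new crossings receive the two legs of some $\Delta(y)$. One leg is acted on by $S$, the two are multiplied in some order, and their common automorphism is applied. Since $S$ is the antipode of both $H$ and $H^{op}$, the result is $\epsilon(y)1$. So $K$ is unchanged.

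\emph{Stabilization.} Here $K$ becomes $K\ot\id$, and $\mu(c)=1$.

\emph{Handleslide.} Start $\alpha_1$ and $\alpha_2$ at the band, so that the new curve meets the old crossings of $\alpha_1$ first and the $x'$ afterwards. Reversing both curves if necessary, we may assume that along $\bbe$ the point $x'$ precedes $x$ if $m_x=1$ and follows it if $m_x=-1$. Since $S$ is antimultiplicative, in both cases the pair $x',x$ acts on its two legs as $\rho(g_x)S^{\epsilon_x}\circ m$. Since $\Delta$ is multiplicative, $K$ becomes $K\circ(F\ot\id)$, where
$$F(y\ot z)=y_{(1)}\ot y_{(2)}z.$$
We have $F(c\ot c)=c\ot c$, so $Z$ is unchanged.

Make the same choices for a slide of $\beta_1$ over $\beta_2$. Then the pair $x',x$ acts on one leg as $\Delta\circ\rho(g_x)S^{\epsilon_x}$. So $K$ becomes $(G\ot\id)\circ K$, where
$$G(y\ot z)=yz_{(1)}\ot z_{(2)}.$$
We have $(\mu\ot\mu)\circ G=\mu\ot\mu$, so again $Z$ is unchanged.
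\end{proof}

The basepoint $p$ does not matter either: to move it along a path, prepend that path to all the tails.

\section{Fox calculus, semidirect products and torsion}\label{sec:fox}

\subsection{The two formulas}\label{subs:formulas}
We recall the definitions from \cite[Subsections 4.1, 4.2 and 5.1]{LN2}. Suppose first that $R_-$ is connected. Add to $\HH$ oriented arcs $\alpha_{d+1},\dots,\alpha_{d+l}$ in $\Sigma\setminus\bal$ that cut $R_-$ into a disk. Cut the part of $M$ below $\Sigma$ along the ascending disks and along the disks lying under the arcs. What remains is a ball $Q$. Let $\alpha_i^*\in\pi$ be the loop in $Q$ that crosses only the $i$-th disk, once, with $\alpha_i\cdot\alpha^*_i=+1$.

Choose a multipoint $\x$. Start $\beta_j$ at a point $q_j$ just before $x_j$ if $m_{x_j}=1$, and just after it otherwise. Reading the letter $(\alpha_i^*)^{m_x}$ at each crossing $x$ of $\beta_j$ with a curve or arc $\alpha_i$ gives a word $\ov\beta_j$, which is trivial in $\pi$. Let $w_x$ be the part of this word before $x$. Put $\ov\beta_x=w_x$ if $m_x=1$, and $\ov\beta_x=w_x(\alpha_i^*)^{-1}$ if $m_x=-1$. These are the terms of the Fox derivative:
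\begin{equation}\label{eq:fox}
\frac{\partial\ov\beta_j}{\partial\alpha_i^*}=\sum_{x\in\alpha_i\cap\beta_j}m_x\ov\beta_x.
\end{equation}
Let $Z^{\mathrm{Fox}}$ be defined like $Z$, with $\ov\beta_x$ in place of $g_x$ in \eqref{eq:K}. Then
\begin{equation}\label{eq:I}
I^\rho_H(M,\gamma,\fs,\omega)=\delta^{|c|}\cdot r_H\rho(PD[s(\x)-\fs])\cdot Z^{\mathrm{Fox}}.
\end{equation}

The semidirect product $\wt H=\kk[\Aut(H)]\ltimes H$ is generated by $H$ and by even group-like elements $\phi\in\Aut(H)$, subject to $\phi\cdot y=\phi(y)\cdot\phi$. Its integral is given by $\wt\mu(y\cdot\phi)=\mu(y)$ if $\phi=\id$, and $0$ otherwise. Put $c\cdot\rho(\alpha_i^*)$ on each closed curve $\alpha_i$ and $\rho(\alpha_i^*)$ on each arc. In $\wt H$, take iterated coproducts, apply the antipode at the negative crossings, multiply along each $\beta_j$, and apply $\wt\mu$. Call the result $\wt Z$. Then $\wt I^\rho_{\wt H}$ is given by \eqref{eq:I} with $\wt Z$ in place of $Z^{\mathrm{Fox}}$.

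If $R_-$ is disconnected, both scalars are defined as their values on a manifold $M'$ with connected $R_-$. This is obtained by attaching product one-handles, that is, thickened bands, along $\gamma$. One extends $\fs$ by the vertical field on the handles, keeps $\omega$, and extends $\rho$ arbitrarily.

\subsection{Proof of Theorem \ref{thm:1}}
The invariance of $J^\rho_H$ is Proposition \ref{prop:inv}. To pass from $M$ to $M'$, extend $v$, $w$ and the homotopy between them by the vertical field. This adds no zeros, so it changes none of the ingredients of $J^\rho_H$. We may therefore assume that $R_-$ is connected.

Choose a gradient inducing $\HH$, with the following tails. The path $t_{a_i}$ runs in $Q$ and reaches the disk of $\alpha_i$ on the side from which $\alpha_i^*$ enters it. The path $t_{b_j}$ runs in $Q$ to $q_j$, and then in the descending disk to $b_j$. For $x\in\alpha_i\cap\beta_j$, the loop $g_x$ is homotopic to one that goes to $q_j$, follows $\beta_j$ up to $x$, and returns through $Q$ from the entering side of $\alpha_i$. It has to cross $\alpha_i$ at $x$ exactly when $m_x=-1$. Hence
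\begin{equation}\label{eq:gauge}
g_x=\ov\beta_x,
\end{equation}
and so $Z=Z^{\mathrm{Fox}}$. By the choice of $q_j$, the word $\ov\beta_{x_j}$ is either empty or all of $\ov\beta_j$. Thus $g_{x_j}=1$, and \eqref{eq:e} gives $e(\fs)=PD[\fs-s(\x)]$. This proves $J^\rho_H=I^\rho_H$.

In $\wt Z$, a crossing $x$ on $\alpha_i$ receives $y_x\cdot\rho(\alpha_i^*)$, where $y_x$ is its leg of $c$ if $\alpha_i$ is closed and $y_x=1$ if $\alpha_i$ is an arc. At a negative crossing the antipode turns this into $\rho(\alpha_i^*)^{-1}\cdot S(y_x)$. Multiply along $\beta_j$ and move the group-like elements to the right. The result is
$$\Bigl(\prod_{x\in\beta_j}\rho(\ov\beta_x)\bigl(S^{\epsilon_x}y_x\bigr)\Bigr)\cdot\rho(\ov\beta_j).$$
As $\rho(\ov\beta_j)=\id$ and $\wt\mu|_H=\mu$, we get $\wt Z=Z^{\mathrm{Fox}}$. This proves $\wt I^\rho_{\wt H}=I^\rho_H$. \qed

\begin{remark}\label{rem:poly}
Suppose that $H$ is $\mathbb N$-graded and that $\rho$ preserves the grading. Let $\rho\ot h$ be the action of $\pi$ on $H\ot\kk[H_1(M)]$ in which $g$ acts by $\rho(g)\ot h(g)^k$ in degree $k$. Theorem \ref{thm:1}, over the ring $\kk[H_1(M)]$, gives the twisted Kuperberg polynomial $I_H^{\rho\ot h}$ of \cite[Subsection 4.3]{LN2}. Since $J^{\rho\ot h}_H$ is computed in $M$ itself, this polynomial lies in $\kk[H_1(M)]$ even if $R_-$ is disconnected.
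\end{remark}

\subsection{Proof of Theorem \ref{thm:2}}\label{subs:torsion}
For connected $R_-$, the refined torsion of \cite[Subsection 3.7]{LN2} is
$$\tau_0^{\rho}(M,\gamma,\fs,\omega)=\delta^n\cdot\det\rho(PD[\fs-s(\x)])\cdot\det\Bigl(\rho\,\sigma\bigl(\partial\ov\beta_j/\partial\alpha_i^*\bigr)\Bigr)_{1\le i,j\le d}.$$
In general it is defined by passing to $M'$, as $I^\rho_H$ is. So we may assume that $R_-$ is connected.

In $\Lambda(V)$ the elements of $V$ are odd and primitive, and $c$ spans the top degree. Thus $|c|\equiv n\pmod 2$ and $r_{\Lambda(V)}=\det$ on $GL(V)$. Since $\Lambda(V)$ is supercommutative, every factor in \eqref{eq:K} is an algebra map. So $K$ is an algebra endomorphism of $\Lambda(V)^{\ot d}=\Lambda(V^{\oplus d})$. It acts on $V^{\oplus d}$ by the block matrix
$$A_{ji}=\sum_{x\in\alpha_i\cap\beta_j}m_x\,\rho(g_x),$$
and therefore on the top degree by $Z=\det A$. Using $\rho(g)^T=\rho^{-T}(g^{-1})$, we obtain
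$$J^\rho_{\Lambda(V)}=\delta^n\cdot\det\rho^{-T}(e(\fs))\cdot\det\Bigl(\sum_{x\in\alpha_i\cap\beta_j}m_x\,\rho^{-T}(g_x^{-1})\Bigr)_{i,j}.$$
The last matrix is the differential of the handle complex of $(M,R_-)$ twisted by $\rho^{-T}$, in the lifts given by the tails. Its determinant is thus the Reidemeister torsion. For the tails used in the proof of Theorem \ref{thm:1} we have $e(\fs)=PD[\fs-s(\x)]$, and by \eqref{eq:fox} and \eqref{eq:gauge} the right hand side is $\tau_0^{\rho^{-T}}$. With Theorem \ref{thm:1}, this proves the first formula and also the invariance of $\tau_0$.

For the second formula, apply the first to $\rho\ot h$ over the ring $\kk[H_1(M)]$. The representation $(\rho\ot h)^{-T}$ is obtained from $\rho^{-T}\ot h$ by applying the ring automorphism $\sigma$ to all matrix entries. Hence its refined torsion is $\sigma(\tau_0^{\rho^{-T}\ot h})$. \qed

\end{document}
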